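# The halting problem for chip-firing on Eulerian multigraphs is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that halting of the chip-firing game on an Eulerian multigraph, with multiplicities in binary, is decidable in polynomial time. The problem was known to lie in NP ∩ coNP and was open even for undirected multigraphs. We treat halting as deadlock in a cyclic network of asynchronous processes, and prove that a priority discipline resembling that of van den Heuvel and Pérez is complete for these networks. We then reduce the search for priorities to mean-payoff games, which were shown in 2026 to be solvable in polynomial time. The method also computes final configurations, the activity of parallel chip-firing, and reduced divisors on multigraphs and rational metric graphs. Conversely, undirected halting encodes mean-payoff games with linear overhead, and doubling one multiplicity of an Eulerian multigraph makes halting NP-complete.

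## 1. Introduction

Let $G$ be a strongly connected directed multigraph on a set $V$ of $n\ge2$ vertices, with $w(u,v)$ arcs from $u$ to $v$. Write $d_v=\sum_u w(v,u)$. The graph is *Eulerian* if also $\sum_u w(u,v)=d_v$ for every $v$. Undirected multigraphs, where $w$ is symmetric, are Eulerian. **All numbers are given in binary**, and $\mathbb N$ contains $0$.

A configuration $\sigma\in\mathbb N^V$ places $\sigma_v$ chips on $v$. A vertex holding at least $d_v$ chips may *fire*, sending one chip along each outgoing arc. The *halting problem*, which goes back to Björner, Lovász and Shor [BLS], asks whether the game ends. The answer does not depend on the order of firings.

In the *parallel* game, every vertex that can fire does so once in each step. On an Eulerian graph all vertices then fire with the same limiting frequency, called the *activity*.

### Previous results

- Tardos [Ta] gave a polynomial bound for simple undirected graphs. Björner and Lovász [BL] did so for simple Eulerian digraphs. On multigraphs these methods take time polynomial in the multiplicities, hence exponential in the input length.
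- Farrell and Levine [FL] proved halting NP-complete for general directed multigraphs. Best, Devillers, Jančar and Ošťádal [BDJO] recently extended this to simple digraphs.
- For Eulerian multigraphs, Hujter, Kiss and Tóthmérész [HKT] proved that halting is in NP ∩ coNP and proposed the search for a polynomial algorithm. Tóthmérész [To] records this as open. She also records as open the computation of the final configuration of a game with bounded firing counts.
- Fan and Kim [FK] recently put the related rotor-routing problem ARRIVAL in P. Their model has explicitly listed arcs and no firing thresholds.
- Baker and Shokrieh [BS] compute reduced divisors in time polynomial in the number of edges, counted with multiplicity. Luo [Lu] gave a terminating algorithm for metric graphs. I know of no earlier bound polynomial in the binary size of the multiplicities or lengths.

### New results

**Theorem 1.** Given an Eulerian multigraph and a configuration, one can do the following in deterministic polynomial time.

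- (a) Decide whether the game halts.
- (b) Compute the activity exactly.
- (c) Given $\beta\in(\mathbb N\cup\{\infty\})^V$, decide whether the game in which each $v$ may fire at most $\beta_v$ times halts. If it does, compute its firing counts and final configuration.

Part (c) includes the ordinary game and sandpile stabilization with a sink.

Theorem 1 comes from a tractable class of integer programs. Let $(x_v)_{v\in X}$ be integer variables. A *constraint with head $v$* is an inequality
$$\sum_{u\in X}a_u\,(x_v-x_u)\ \ge\ c,\qquad a_u\in\mathbb N,\ c\in\mathbb Z. \tag{1}$$
A *clause* is a nonempty disjunction of constraints with the same head. A *priority system* is a finite conjunction of clauses.

**Theorem 2.** In polynomial time one can decide whether a priority system has an integer solution and, if so, compute its least nonnegative solution. In particular, integer feasibility of $Ax\ge b$ is in P when every row of $A$ has at most one positive entry and a nonnegative sum.

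Without the row-sum condition, this feasibility problem is NP-complete (Lagarias [La]).

A strongly connected $G$ has a unique primitive positive integer vector $p$ with $d_vp_v=\sum_u w(u,v)p_u$ for all $v$. Every integer solution of these equations is a multiple of $p$ [BL, Prop. 4.1], and $p$ is computable in polynomial time by linear algebra. The *period length* is $\mathrm{per}(G)=\sum_v p_v$. For Eulerian graphs, $p=\mathbf 1$.

**Theorem 3.**

- (a) On any strongly connected multigraph, one can decide halting, and compute the firing counts of a halting game, in time polynomial in the input length and $\mathrm{per}(G)$.
- (b) Reduced divisors can be computed in polynomial time on undirected multigraphs and on metric graphs with rational data.

**Theorem 4.**

- (a) Given a mean-payoff game with $m$ edges, weights bounded in absolute value by $W\ge1$, and a vertex $s$, one can construct in polynomial time an *undirected* chip-firing instance that halts exactly when $s$ has value at least $0$. It has $O(m)$ vertices, $O(m)$ adjacent pairs, and numbers bounded by $\mathrm{poly}(m)\,W$.
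- (b) Halting is NP-complete on multigraphs obtained from an Eulerian multigraph by doubling a single entry $w(u,v)$.

### Method and dependence on other work

Van den Heuvel and Pérez [HP], building on Kobayashi, Padovani, and Dardha and Gay, certify deadlock freedom of cyclic asynchronous networks by integer *priorities*. Only blocking inputs generate priority checks. The checks are invariant under a *lift*, which adds a constant to all priorities. A recursive process reuses the priorities of one round, lifted, in the next.

A chip-firing vertex is such a process: it repeatedly waits for $d_v$ chips and then sends without blocking. Section 3 shows that one priority per vertex and one common lift characterize deadlock freedom exactly. We use the framing of priorities and lifts from [HP], but none of its theorems.

A vertex accepts chips from any of its neighbours, so its priority check is a weighted sum of rounded terms with exponentially large weights. Section 4 compiles such checks exactly into polynomially many operations $\min$, $\max$ and "add a constant". The result is a mean-payoff game.

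Theorems 1–3 are thus polynomial-time reductions followed by the following recent preprint result, which I use as a black box.

**Theorem M** (OpenAI, 2026; see [MP] for the attribution and an explicit bound). The exact values of a mean-payoff game with binary integer weights can be computed in deterministic polynomial time.

The reductions and Theorem 4 do not depend on Theorem M. By Theorem 4(a), any polynomial algorithm for Eulerian halting must also decide mean-payoff games in polynomial time. I do not claim a practical or strongly polynomial running time.

## 2. Preliminaries

### Least action

Put $b_v=\sigma_v-d_v+1$. After each $u$ has fired $f_u$ times, $v$ holds fewer than $d_v$ chips exactly when
$$d_vf_v-\sum_u w(u,v)f_u\ \ge\ b_v. \tag{2}$$
On an Eulerian graph the left side equals $\sum_u w(u,v)(f_v-f_u)$, so (2) is a constraint with head $v$.

Call $f\in\mathbb N^V$ *terminal* if every $v$ satisfies (2) or $f_v\ge\beta_v$. For the ordinary game, take all $\beta_v=\infty$. The next lemma is the standard least action principle (see [FL]).

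**Lemma 5.** The game halts if and only if a terminal vector exists. In that case its firing counts form the least terminal vector.

*Proof.* The firing counts of a finished game are terminal. Conversely, let $f$ be terminal, and suppose a legal play exceeds $f$ for the first time by firing $v$. Just before this, its counts $g$ satisfy $g\le f$ and $g_v=f_v<\beta_v$. Then $v$ holds no more chips after $g$ than after $f$. By (2) it cannot fire, a contradiction. ∎

### Mean-payoff games

A mean-payoff game is a finite digraph with integer edge weights $\rho$, in which every vertex has an outgoing edge and belongs to Max or Min. The owner of the current vertex chooses the next edge. Max maximizes the long-run average weight, and Min minimizes it.

Given an integer function $E$ on a vertex set $U$, call an edge $e=(v,u)$ with $v\in U$ *good* if $u\in U$ and $E(v)+\rho_e\ge E(u)$. Call $E$ a *potential on $U$* if every Max vertex in $U$ has a good outgoing edge and every Min vertex in $U$ has only good outgoing edges. We use the standard energy characterization [BCDGR].

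**Fact E.** If $U$ carries a potential, then every vertex of $U$ has value at least $0$. Conversely, in a game with $N$ vertices and $|\rho_e|\le W$, the set of all vertices of value at least $0$ carries a potential with values in $[0,NW]$.

## 3. Priorities characterize deadlock freedom

Let $G$ be Eulerian, and let $\varphi_v(t)$ count the firings of $v$ in the first $t$ parallel steps. Since chip counts stay nonnegative, $\varphi(0)=0$ and $\varphi(t+1)=F(\varphi(t))$, where
$$F(y)_v=\min\left(y_v+1,\ \left\lfloor\frac{\sigma_v+\sum_u w(u,v)y_u}{d_v}\right\rfloor\right). \tag{3}$$
The map $F$ is monotone on $\mathbb Z^V$.

At most $Q=(1+\sum_v\sigma_v)^n$ configurations can occur. So from some time $t_0$ on, the configurations repeat with a period $P\le Q$. The firings in one period leave the configuration unchanged, so all vertices fire the same number $k$ of times in it. The activity is $\alpha=k/P$, and $\alpha t-\varphi_v(t)$ is periodic for $t\ge t_0$.

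If the game halts, then $\alpha=0$. Otherwise some vertex fires in every step, so $\alpha\ge1/n$.

Fix integers $1\le\delta\le T$. Give the $j$-th firing of $v$ the priority $\pi_v+jT$, so that $T$ is the lift. We require each firing to be paid for by initial chips and by firings whose priority is smaller by at least $\delta$. Because $G$ is Eulerian, $j$ cancels from this requirement, leaving
$$\sigma_v+\sum_u w(u,v)\left\lfloor\frac{\pi_v-\pi_u-\delta}{T}\right\rfloor\ \ge\ 0\qquad(v\in V). \tag{4}$$

**Proposition 6.** System (4) has a solution $\pi\in\mathbb Z^V$ if and only if $\alpha\ge\delta/T$. In particular, the game runs forever if and only if (4) is solvable with $\delta=1$ and $T=n$.

*Proof.* Let $\pi$ solve (4). After a lift we may assume $\pi\ge0$. Put $y_v(t)=\lfloor(\delta t-\pi_v)/T\rfloor$. Then $y(0)\le0$ and $y_v(t+1)\le y_v(t)+1$. Since $\lfloor a\rfloor-\lfloor b\rfloor\ge\lfloor a-b\rfloor$,
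$$y_u(t)-y_v(t+1)\ \ge\ \left\lfloor\frac{\pi_v-\pi_u-\delta}{T}\right\rfloor .$$
Multiply by $w(u,v)$ and sum over $u$. Using (4) and $\sum_u w(u,v)=d_v$, we get
$$\sigma_v+\sum_u w(u,v)y_u(t)\ \ge\ d_v\,y_v(t+1).$$
Hence $y(t+1)\le F(y(t))$. By monotonicity and induction, $y(t)\le\varphi(t)$ for all $t$. Thus $\alpha\ge\delta/T$.

Conversely, suppose $\alpha\ge\delta/T$. Put
$$\theta_v=\min_{t\ge t_0}\bigl(\alpha t-\varphi_v(t)\bigr),\qquad \pi_v=\lfloor T\theta_v\rfloor .$$
Fix $v$. By periodicity, the minimum defining $\theta_v$ is attained at some $t>t_0$. Let $m_u=\varphi_u(t-1)-\varphi_v(t)$. Since $\theta_u\le\alpha(t-1)-\varphi_u(t-1)$,
$$\theta_v-\theta_u\ \ge\ \alpha+m_u\ \ge\ \delta/T+m_u .$$
Multiplying by $T$ and taking floors gives $\pi_v\ge\pi_u+\delta+Tm_u$. The left side of (4) is therefore at least
$$\sigma_v+\sum_u w(u,v)m_u=\sigma_v+\sum_u w(u,v)\varphi_u(t-1)-d_v\varphi_v(t),$$
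which is nonnegative by (3). ∎

This certificate is related to the recurrent-configuration certificate of [HKT] and to Reiter's periodic schedules [Re]. Its advantage here is that we can search for it by solving a priority system.

## 4. Solving priority systems

### 4.1 The least solution has polynomial length

Solutions of a priority system are closed under adding a common integer. They are also closed under pointwise minimum. Indeed, let $y=\min(x,x')$ and suppose $y_v=x_v$. Then $y_v-y_u\ge x_v-x_u$ for all $u$, so every constraint with head $v$ that holds at $x$ holds at $y$.

A solvable system therefore has a least nonnegative solution $x^*$, and its smallest entry is $0$. Let $K\ge1$ bound $|c|$ and $\sum_u a_u$ in every constraint.

**Lemma 7.** Every entry of $x^*$ is at most $R=(K+1)^{|X|}$.

*Proof.* Let $0=h_0<\dots<h_r$ be the distinct entries of $x^*$. Fix $i<r$, and lower by one every entry that is at least $h_{i+1}$. The new vector is nonnegative, so by minimality some constraint that held now fails.

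The head of that constraint was lowered, and some $u$ with $a_u\ge1$ was not; otherwise its left side could not decrease. Its new left side is therefore at least
$$(h_{i+1}-1-h_i)-K(h_r-h_{i+1}).$$
It is also at most $c-1\le K-1$. Rearranging gives
$$1+h_r-h_i\le(K+1)(1+h_r-h_{i+1}).$$
Multiplying these inequalities gives $1+h_r\le(K+1)^r$. ∎

### 4.2 Rounded averages from comparisons

A *circuit* is an acyclic circuit on integers with gates $\min(y,z)$, $\max(y,z)$ and $y+c$, where $c$ is an integer constant. No gate adds two wires. The *spread* of a list is its maximum minus its minimum.

The next construction borrows the idea of a balancer from counting networks [AHS].

**Lemma 8 (halving).** Given $r,S\ge1$, one can build in time $\mathrm{poly}(r,\log S)$ a circuit with $2r$ inputs and $r$ outputs such that, for every input $y$:

1. all outputs lie in $[\min y,\max y]$;
2. the outputs sum to at least $\frac12\sum_i y_i$;
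3. if $y$ has spread at most $S$, the outputs sum to exactly $\lceil\frac12\sum_i y_i\rceil$.

*Proof.* **Two wires.** Let two wires have minimum $l$ and maximum $h$. For an integer $s\ge1$, an *$s$-transfer* replaces them by
$$\min(h,\,l+s)\quad\text{and}\quad\max(l,\,h-s).$$
Writing $\gamma=h-l$ and $\tau=\min(\gamma,s)$, these values are $l+\tau$ and $h-\tau$. So the sum is preserved and both values stay in $[l,h]$. The new gap is $|\gamma-2\tau|$, which is at most $s$ whenever $\gamma\le2s$.

Take the least $k\ge1$ with $2^k\ge S$. A *balancer* applies transfers with $s=2^{k-1},\dots,2,1$ in turn. It always preserves the sum and keeps the values in $[l,h]$. If the initial gap is at most $S$, the final gap is at most $1$.

**Many wires.** A *round* sorts the $2r$ wires with a comparator network and applies a balancer to the smallest and the largest. Rounds preserve the sum and never enlarge the interval spanned by the values. Perform $8r\lceil\log_2(2rS^2)\rceil$ rounds.

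We claim that an initial spread of at most $S$ is reduced to at most $1$. Let $\Phi$ be the sum of the squared deviations from the mean. Initially $\Phi\le2rS^2$. While the current spread $\gamma$ is at least $2$,
$$2\le\gamma^2/2\le\Phi\le2r\gamma^2,$$
and a round decreases $\Phi$ by at least
$$(\gamma^2-1)/2\ \ge\ \gamma^2/4\ \ge\ \Phi/(8r).$$
If the final spread were at least $2$, this would apply to every round and force $\Phi\le1$ at the end. That contradicts $\Phi\ge2$, and the claim follows.

**Output.** Sort once more, obtaining $z_1\le\dots\le z_{2r}$, and output $z_2,z_4,\dots,z_{2r}$. Property 1 is clear. The sum of the outputs exceeds the sum of the other wires by
$$\sum_i(z_{2i}-z_{2i-1})\in[0,\ z_{2r}-z_1].$$
This gives property 2, and together with the claim it gives property 3. ∎

**Lemma 9 (weighted averages).** Let $a_1,\dots,a_r\in\mathbb N$ have sum $2^m$, and let $S\ge1$. In time $\mathrm{poly}(r,m,\log S)$ one can build a circuit $C$ such that
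$$C(y)\ \ge\ 2^{-m}\sum_i a_iy_i\qquad\text{for all }y\in\mathbb Z^r,$$
and $C(y)=\lceil2^{-m}\sum_i a_iy_i\rceil$ whenever $y$ has spread at most $S$.

*Proof.* For $0\le j\le m$, let $L_j$ list the inputs $y_i$ for which bit $j$ of $a_i$ is $1$. Let $B_0$ be the empty list. For $j<m$, obtain $B_{j+1}$ by applying Lemma 8 to the concatenation of $B_j$ and $L_j$; an empty list gives an empty list.

By induction,
$$2^j|B_j|+\sum_{i\ge j}2^i|L_i|=2^m .$$
So $|B_j|+|L_j|$ is even for $j<m$, as the construction requires. Also $|B_j|\le r$, and $B_m$ and $L_m$ together contain exactly one wire. This wire is the output.

Write $\Sigma(L)$ for the sum of the values in a list, and put
$$Z_j=\Sigma(B_j)+\sum_{i\ge j}2^{i-j}\,\Sigma(L_i).$$
Then $Z_0=\sum_i a_iy_i$ and $Z_m=C(y)$. Property 2 gives $Z_{j+1}\ge Z_j/2$, which proves the inequality.

If $y$ has spread at most $S$, then by property 1 so does every list being halved. Property 3 then gives $Z_{j+1}=\lceil Z_j/2\rceil$. Hence $Z_m=\lceil Z_0/2^m\rceil$. ∎

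### 4.3 Proof of Theorem 2

Take $K$ and $R$ as in Lemma 7. For a constraint (1), let $a=\sum_u a_u$ and take the least $m$ with $2^m>a$. Apply Lemma 9, with $S=R+K$, to these inputs:

- each $x_u$, with weight $a_u$;
- $x_v+c$, with weight $1$;
- $x_v$, with weight $2^m-a-1$.

Constraint (1) says exactly that $x_v$ is at least the weighted average of these inputs.

For a clause $\kappa$ with head $v$, let $C_\kappa$ be the minimum of the circuits of its constraints. Lemma 9 gives two implications for integer vectors $x$:

- (i) If $x_v\ge C_\kappa(x)$, then $\kappa$ holds at $x$.
- (ii) If $x\in[0,R]^X$ and $\kappa$ holds at $x$, then $x_v\ge C_\kappa(x)$.

We now use the usual translation of min–max inequalities into games (see [MSS]). There is a vertex for each variable and each gate, and the circuit inputs are identified with the variables.

| Vertex | Owner | Outgoing edges |
|---|---|---|
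| variable $v$ | Min | a loop, and an edge to the output of each $C_\kappa$ with head $v$, all of weight $0$ |
| gate $\max(y,z)$ | Min | edges of weight $0$ to $y$ and $z$ |
| gate $\min(y,z)$ | Max | edges of weight $0$ to $y$ and $z$ |
| gate $y+c$ | Min | an edge of weight $-c$ to $y$ |

Suppose $E$ is a potential on all vertices, and let $x$ be its restriction to the variables. By induction through each circuit, $E(g)$ is at least the value of gate $g$ on input $x$. Thus $x_v\ge C_\kappa(x)$ for every clause $\kappa$ with head $v$. By (i), $x$ is a solution.

Conversely, suppose the system is solvable. By Lemma 7 and (ii), the vector $x^*$ together with the gate values it induces is a potential on all vertices.

By Fact E, the system is solvable exactly when every vertex has value at least $0$. The game has polynomial size, so Theorem M decides this in polynomial time.

To compute $x^*_u$, add a variable $z$, the constraints $x_v-z\ge0$ for all $v$, and the constraint $z-x_u\ge-t$. The enlarged system is solvable exactly when $x^*_u\le t$. Use binary search on $t\in[0,R]$.

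Finally, consider $Ax\ge b$ as in the theorem. Add a variable $z$, and give it in each row the coefficient equal to minus the row sum. Every row now has the form (1). A lift makes $z=0$, so solvability is unchanged. ∎

## 5. The algorithms

### Proof of Theorem 1

For each pair with $w(u,v)>0$, introduce a variable $g_{uv}$. Consider the priority system
$$(T-1)(g_{uv}-\pi_v)+(g_{uv}-\pi_u)\ge\delta,\qquad\quad \sum_u w(u,v)(\pi_v-g_{uv})\ge-\sigma_v .$$
Over the integers, the first constraint is equivalent to
$$\pi_v-g_{uv}\le\left\lfloor\frac{\pi_v-\pi_u-\delta}{T}\right\rfloor .$$
So this system is solvable exactly when (4) is. By Proposition 6 and Theorem 2, we can test $\alpha\ge\delta/T$ in polynomial time, with $\delta$ and $T$ in binary.

**(a)** Apply the test with $\delta=1$ and $T=n$.

**(b)** Take $T=2Q^2$, and find $\delta=\lfloor\alpha T\rfloor$ by binary search. The fraction $\alpha$ has denominator at most $Q$ and satisfies $|\alpha-\delta/T|<1/(2Q^2)$. It is the only such fraction, and continued fractions recover it in polynomial time.

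**(c)** Use variables $f_v$ and $z$. For each $v$, impose $f_v-z\ge0$ and the clause "(2) or $f_v-z\ge\beta_v$". Omit the second alternative when $\beta_v=\infty$.

The solutions with $z=0$ are exactly the terminal vectors. If the system is solvable, its least nonnegative solution has $z=0$, because $z$ is its smallest entry. Theorem 2 and Lemma 5 now decide halting and give the firing counts. These determine the final configuration. ∎

### Proof of Theorem 3(a)

We unfold each vertex $v$ into $p_v$ copies. Introduce variables $x_{v,j}$ for $0\le j<p_v$, with constraints
$$\sum_u\sum_{i<p_u}w(u,v)\,(x_{v,j}-x_{u,i})\ \ge\ b_v-d_vj .$$
This priority system has $\mathrm{per}(G)$ variables. Since $\sum_u w(u,v)p_u=d_vp_v$, its constraints can be rewritten as
$$d_v(p_vx_{v,j}+j)-\sum_u w(u,v)\sum_{i<p_u}x_{u,i}\ \ge\ b_v . \tag{5}$$

Suppose $f\ge0$ satisfies (2) at every vertex. Put $x_{v,j}=\lceil(f_v-j)/p_v\rceil\ge0$. Then
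$$\sum_j x_{v,j}=f_v=\min_j\,(p_vx_{v,j}+j),$$
so (5) holds.

Conversely, suppose $x\ge0$ satisfies (5). Put $f_v=\min_j(p_vx_{v,j}+j)\ge0$. Then $x_{u,i}\ge\lceil(f_u-i)/p_u\rceil$, so $\sum_i x_{u,i}\ge f_u$. Applying (5) at a minimizing $j$ gives (2).

Both maps are monotone, and the composite $f\mapsto x\mapsto f$ is the identity. So the least nonnegative solution $x$ maps to the least terminal vector. Apply Theorem 2 and Lemma 5. ∎

### Proof of Theorem 3(b)

We treat both cases together. The input is a connected loopless undirected graph on $V$, a vertex $q\in V$, a *divisor* $D\in\mathbb Z^V$, and positive integers $w_e,\ell_e$ for each edge $e$. Let $H$ be obtained by replacing each $e$ with $w_e$ internally disjoint paths of length $\ell_e$. Extend $D$ by zero to the new vertices. The graph $H$ may be exponentially large.

For an integer function $f$ on the vertices of $H$, let $(Lf)(y)=\sum_{yz}(f(y)-f(z))$, summed over the edges at $y$. A divisor is *$q$-reduced* if it is nonnegative outside $q$, and firing any nonempty set that avoids $q$ makes some vertex of that set negative. Exactly one divisor of the form $D+Lf$ is $q$-reduced [BN, Prop. 3.1]. We compute it.

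Taking all $\ell_e=1$ gives multigraphs. Taking all $w_e=1$ gives rational metric graphs, after making $q$ and the support of $D$ vertices and scaling the lengths to integers. The reduced divisor on the metric graph then agrees with that on its unit subdivision (see [HKN, Lu]).

**A least solution.** Let $\mathcal F$ be the set of $f$ with $f(q)=0$ and $D+Lf\ge0$ outside $q$. It is nonempty because a reduced divisor exists. It is closed under minimum, as in Section 4.1.

Let $\Delta=\sum_v|D(v)|$. Suppose $f\in\mathcal F$ and $f(y)<0$, and sum $D+Lf\ge0$ over the set $\{z:f(z)\le f(y)\}$, which avoids $q$. This shows that the increases of $f$ along edges leaving the set total at most $\Delta$. So every neighbour $y'$ of $y$ has $f(y')\le f(y)+\Delta$. Following a shortest path to $q$ gives
$$f(y)\ge-\Delta\,\mathrm{dist}_H(y,q).$$
Thus $\mathcal F$ has a least element $f^*$. The divisor $D+Lf^*$ is reduced, since a set $U$ that could fire would give $f^*-\mathbf 1_U\in\mathcal F$.

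**Eliminating the paths.** Every $f\in\mathcal F$ is concave along each path. Take a path of length $\ell$ from $v$ to $u$, and write $f(u)-f(v)=\ell s+r$ with $0\le r<\ell$.

The least concave integer function with these end values has $r$ steps of slope $s+1$, followed by steps of slope $s$. Indeed, suppose the first $i$ slopes of a concave integer function sum to less than $is+\min(i,r)$. Then its $i$-th slope and all later slopes are at most $s$, so its total rise is less than $\ell s+r$.

For $x\in\mathbb Z^V$, let $\hat x$ be this least concave extension to $H$. If $f\in\mathcal F$ and $x=f|_V$, then $\hat x\le f$ with equality on $V$, so $\hat x\in\mathcal F$. Hence $f^*$ is the extension of its restriction to $V$.

On a path replacing $e=vu$, the neighbour of $v$ has $\hat x$-value $x_v+\lceil(x_u-x_v)/\ell_e\rceil$. This is the least integer $g_{e,v}$ satisfying
$$(\ell_e-1)(g_{e,v}-x_v)+(g_{e,v}-x_u)\ge0 .$$
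Take these constraints for both ends of every edge, and add
$$\sum_{e\ni v}w_e\,(x_v-g_{e,v})\ge-D(v)\qquad(v\ne q).$$
A vector $x$ with $x_q=0$ extends to a solution of this priority system exactly when $\hat x\in\mathcal F$.

Thus, for $u\in V$, the value $f^*(u)$ is the least $t$ for which the system remains solvable after adding $x_q-x_u\ge-t$. It lies between $-\Delta\sum_e\ell_e$ and the bound of Lemma 7, so Theorem 2 and binary search find it.

This determines the reduced divisor on $V$. Inside each path it has one chip at position $r$ if $r>0$, and no chips otherwise. All paths replacing the same edge behave alike, so the output has polynomial size. ∎

## 6. Lower bounds

In both reductions we specify the numbers $b_v$ in (2) and set $\sigma_v=b_v+d_v-1$.

### Proof of Theorem 4(a)

Let the given game $\Gamma$ have $N$ vertices, and put $B=NW+1$.

**Step 1: making the outcome uniform.** We use the familiar device of costly resets. Replace each edge $e=(v,u)$ by a path $v\to e_1\to e_2\to u$ with weights $\rho_e,0,0$. The vertex $e_1$ belongs to Min and has an extra edge to $s$ of weight $B$. The vertex $e_2$ belongs to Max and has an extra edge to $s$ of weight $-B$. Call the new game $\Gamma'$.

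*If $s$ has value at least $0$ in $\Gamma$, then $\Gamma'$ has a potential on all vertices.* Take the potential $E$ from Fact E, with values in $[0,NW]$. Set $E(v)=E(s)+B+W$ on the remaining original vertices. For $e=(v,u)$, set
$$E(e_1)=E(e_2)=\min\bigl(E(u),\,E(s)+B\bigr).$$
Both edges out of $e_1$ are good, and at least one edge out of $e_2$ is good. The edge $v\to e_1$ is good if $e$ was good, and also if $v$ is one of the remaining vertices.

*If a nonempty set carries a potential $E$ in $\Gamma'$, then $s$ has value at least $0$ in $\Gamma$.* Following good edges leads to $s$ or to some $e_1$, so the set contains $s$. Let $U$ be the set of vertices reachable from $s$ along good edges.

Any $e_2\in U$ is reached by a simple good path from $s$. This path uses no extra edge, so $E(e_2)\le E(s)+NW$. The extra edge out of $e_2$ is therefore not good, and its other edge must be good. Hence $E$ restricts to a potential of $\Gamma$ on the original vertices in $U$. Apply Fact E.

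**Step 2: the multigraph.** Let $\Gamma'$ have vertex set $V'$, with $N'$ vertices, $m'$ edges and maximum absolute weight $W'$. Put
$$J=(N'+1)W',\qquad h=4m'J.$$
Let $k_v=0$ for a Min vertex, and let $k_v$ be the outdegree minus $1$ for a Max vertex. A potential allows at most $k_v$ edges out of $v$ to be *bad*, meaning not good.

For each edge $e=(v,u)$ of $\Gamma'$, create a vertex $g_e$. Join it to $v$ by $h$ undirected edges and to $u$ by one undirected edge. The resulting multigraph is connected, because every vertex of $\Gamma'$ can reach $s$. Set
$$b_{g_e}=-\rho_e,\qquad b_v=-hk_v-h/2 .$$
Since $d_{g_e}=h+1$ and $d_v\ge h(k_v+1)$, the configuration $\sigma$ is nonnegative. The size bounds in the theorem are immediate.

Write $t_e=f_{g_e}-f_v$ for $e=(v,u)$. Then (2) becomes
$$(h+1)\,t_e\ \ge\ f_u-f_v-\rho_e, \tag{6}$$
$$h\sum_{e\text{ out of }v}t_e\ \le\ hk_v+\frac h2+\sum_{e\text{ into }v}(f_v-f_{g_e}). \tag{7}$$
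By Lemma 5 and lift invariance, the chip-firing game halts exactly when (6) and (7) have an integer solution.

Suppose $s$ has value at least $0$ in $\Gamma$. By Step 1 and Fact E, there is a potential $f$ on $V'$ with values in $[0,N'W']$. Set $t_e=0$ for good edges and $t_e=1$ for bad edges. The right side of (6) is at most $0$ for good edges and at most $J$ for all edges, so (6) holds. The last sum in (7) is at least $-m'J\ge-h/2$, so (7) holds.

Conversely, let $f$ solve (6) and (7), and put $\mu=\min_{v\in V'}f_v$. By (6), $(h+1)f_{g_e}\ge(h+1)\mu-W'$. By integrality, $f_{g_e}\ge\mu$ for every $e$.

Sort the values of $f$ on $V'$ increasingly, and cut at the first gap larger than $W'$. Let $U$ be the vertices below the cut, or all of $V'$ if there is no such gap. Fix $v\in U$, so that $f_v\le\mu+N'W'$.

For an edge $e$ out of $v$, the right side of (6) is at least $-J>-(h+1)$. Hence $t_e\ge0$. If $e$ is bad for $f|_U$, that right side is positive; this includes edges leaving $U$, by the choice of the cut. For such edges $t_e\ge1$.

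The last sum in (7) is at most $m'N'W'<h/2$. So $\sum_{e\text{ out of }v}t_e\le k_v$, and at most $k_v$ edges out of $v$ are bad. Thus $f$ is a potential on the nonempty set $U$, and Step 1 finishes the proof. ∎

### Proof of Theorem 4(b)

Membership in NP is proved in [FL]. As in [BDJO], we reduce from the NP-complete problem Simultaneous Incongruences [GJ, problem AN2]. The input consists of moduli $m_i\ge2$ and residues $0\le r_i<m_i$, for $1\le i\le k$. The question is whether some integer $N$ satisfies $N\not\equiv r_i\pmod{m_i}$ for all $i$.

Let $M=\prod_i m_i$ and $M_i=M/m_i$. Take vertices $s,z,x_i,y_i$ and the following arcs.

| Arcs | Multiplicity |
|---|---|
| $x_i\to z$ and $y_i\to z$ | $M$ |
| $s\to x_i$ and $z\to y_i$ | $M_i$ |
| $z\to x_i$ and $s\to y_i$ | $M-M_i$ |
| $z\to s$ | $2kM$ |

The graph is strongly connected. Halving the last multiplicity makes it Eulerian. Set
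$$b_{x_i}=M_i(1-r_i),\qquad b_{y_i}=M_i(1+r_i),\qquad b_s=0,\qquad b_z=-kM .$$
The outdegrees of these vertices are $M$, $M$, $kM$ and $3kM$, so $\sigma\ge0$.

With $N=f_s-f_z$, system (2) reads
$$f_{x_i}\ge f_z+\left\lfloor\frac{N-r_i}{m_i}\right\rfloor+1,\qquad f_{y_i}\ge f_s+\left\lfloor\frac{r_i-N}{m_i}\right\rfloor+1,$$
$$f_s\ge2f_z,\qquad \sum_i(f_{x_i}+f_{y_i})\le3kf_z+k .$$
The two lower bounds for index $i$ sum to $f_s+f_z+2$ if $N\equiv r_i\pmod{m_i}$, and to $f_s+f_z+1$ otherwise. The last two inequalities therefore force $N$ to avoid every residue class.

Conversely, suppose $N$ avoids every class. Adding a multiple of $M$, we may assume $N\ge0$. Set $f_z=N$ and $f_s=2N$, and take equality in the lower bounds for $f_{x_i}$ and $f_{y_i}$. This is a nonnegative solution of (2). Lemma 5 completes the proof. ∎

Only the row of $s$ in this system has a negative sum. So the feasibility problem in Theorem 2 becomes NP-hard as soon as one row may violate the row-sum condition.
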